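\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\R}{\mathbf{R}}

\title{Isometries of universal covers and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Farb and Weinberger \cite{FW} on closed, aspherical Riemannian manifolds whose universal cover has a nondiscrete isometry group. The original proof uses large-scale geometry, Oliver's solution of the Conner Conjecture, and rational cohomological dimension. We replace all three by one computation with differential forms.

\subsection{Statement of the theorem}

The terminology is that of \cite{FW}. A Riemannian manifold is \emph{locally homogeneous} if its universal cover is $G/K$ with a $G$-invariant metric, for some Lie group $G$ and maximal compact subgroup $K$. A \emph{good Riemannian orbifold} is the quotient of a Riemannian manifold by a properly discontinuous group of isometries.

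A map from a Riemannian manifold to a Riemannian orbifold is a \emph{Riemannian orbibundle} if, locally in the base, it has the form $V\times_A F\to V/A$. Here $A$ is a finite group, $V$ is a linear representation of $A$ with an invariant Riemannian metric, and $F$ is a fixed manifold on which $A$ acts smoothly. The metric upstairs must come from an $A$-invariant metric on $V\times F$ for which the projection to $V$ is a Riemannian submersion. The fibers need not be isometric to one another.

\begin{theorem}[Farb--Weinberger {\cite[Theorem 1.2]{FW}}]
\label{theorem:main}
Let $M$ be a closed, aspherical Riemannian manifold such that $\Isom(\widetilde M)$ is not discrete. Then $M$, with its given metric, is a Riemannian orbibundle $F\to M\to B$ in which:
\begin{itemize}
\item the base $B$ is a good Riemannian orbifold;
\item every fiber, with the induced metric, is a closed, aspherical, locally homogeneous manifold of positive dimension.
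\end{itemize}
\end{theorem}

The fibers are the images of the orbits of the identity component $G$ of $\Isom(\widetilde M)$. The difficulty is to show that every stabilizer in $G$ is a maximal compact subgroup. Equivalently, no orbit has dimension greater than $k=\dim G/K$, where $K$ is maximal compact in $G$.

One can bound the dimension of an orbit by exhibiting invariant functions with independent differentials. The following proposition, which involves no Lie group, will supply them.

\begin{proposition}
\label{prop:rank}
Let $M$ be a closed, oriented $n$-manifold, and let $N\to M$ be a regular cover with deck group $Q$. Suppose that $0\le k<n$ and that $H^j(N;\R)=0$ for all $j>k$. Let $\{f_q\}_{q\in Q}$ be a smooth, locally finite partition of unity on $N$ with $f_q=f_1\circ q^{-1}$. Then there are $q_1,\dots,q_{n-k}\in Q$ such that
$$df_{q_1}\wedge\dots\wedge df_{q_{n-k}}\not\equiv 0.$$
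\end{proposition}

We apply this to the cover corresponding to $\pi_1(M)\cap G$, with functions $f_q$ whose lifts to $\widetilde M$ are $G$-invariant. It shows that the stabilizers are maximal compact on a nonempty open set. Geodesics then carry this property to every point.

\subsection{Earlier work}

\noindent
{\bf The proof of Farb and Weinberger.} Theorem \ref{theorem:main} extends results of Eberlein \cite{Eb1,Eb2} in nonpositive curvature. Its proof in \cite[\S2]{FW} has four steps.
\begin{enumerate}
\item The group $\pi_1(M)\cap G$ is cocompact in $G$, by the Milnor--\v{S}varc lemma.
\item The group $G$ has no compact factor, by degree theory for quasi-isometries.
\item The orbit space $\widetilde M/G$ is contractible, by a product decomposition for proper actions and Oliver's theorem \cite{Ol}.
\item The stabilizers are maximal compact. This comes from comparing the rational cohomological dimensions of $\pi_1(M)$, of $\pi_1(M)\cap G$, and of their quotient, which acts on $\widetilde M/G$.
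\end{enumerate}

Short proofs of the first step appear in van Limbeek \cite{vL} and Baues--Kamishima \cite{BK}. The latter paper also strengthens the second step, using Smith theory. Melnick \cite{Me} adapts the method to Lorentz manifolds and writes out the facts on triangulated orbit spaces and cohomological dimension behind the fourth step. We know of no earlier proof of Theorem \ref{theorem:main} that avoids the topology of the possibly singular space $\widetilde M/G$.

The proof below needs none of the first three steps; they follow from it (see \S\ref{section:further}). The orbit space appears only once it is known to be a manifold. Apart from basic topology and Riemannian geometry, we use only the three classical theorems stated in \S\ref{section:proof}, all of which are also used in \cite{FW}.

\bigskip
\noindent
{\bf Sources of the ideas.} The reduction to stabilizers is due to Farb and Weinberger, as is the use of the action of $\pi_1(M)\cap G$ on $G/K$ to bound cohomology. The computation in \S\ref{section:rank} is an equivariant version of Weil's proof of de Rham's theorem \cite{We} and of the collating formula of Bott--Tu \cite[\S9]{BT}. It makes explicit a small part of the spectral sequence of a covering. Forms built from translates of a cut-off function are familiar in higher index theory \cite{Lo,PP}. The geodesic argument in Claim IV is the usual one from the theory of principal orbits. What we add is to take the cut-off function $G$-invariant, and to read off the dimension of the orbits from the resulting formula for the volume of $M$.

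\section{Independent functions (proof of Proposition \ref{prop:rank})}
\label{section:rank}

Let $\omega$ be the lift to $N$ of a volume form on $M$, and let $Q$ act on forms by $q_*=(q^{-1})^*$. We will change $\omega$, without changing its integral over $M$, into a sum of terms each containing $n-k$ factors $df_q$.

\bigskip
\noindent
{\bf Choosing primitives.} For $0\le p\le n-k$ and $q_1,\dots,q_p\in Q$ we construct $(n-p)$-forms $\omega_{q_1,\dots,q_p}$ on $N$ such that
\begin{align}
q_*\,\omega_{q_1,\dots,q_p}&=\omega_{qq_1,\dots,qq_p}\qquad\text{for all } q\in Q,\label{eq:equiv}\\
d\omega_{q_1,\dots,q_p}&=\sum_{i=1}^p(-1)^{i-1}\,\omega_{q_1,\dots,\widehat{q_i},\dots,q_p}.\label{eq:d}
\end{align}
For $p=0$ take $\omega$ itself, which is invariant and closed.

Suppose the forms with $p-1$ indices have been chosen. The right side of (\ref{eq:d}) is closed, because in its differential each pair of indices is omitted twice, with opposite signs. Its degree is $n-p+1>k$, so it is exact. When $q_1=1$, let $\omega_{q_1,\dots,q_p}$ be any primitive. In general put
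$$\omega_{q_1,\dots,q_p}=(q_1)_*\,\omega_{1,\,q_1^{-1}q_2,\,\dots,\,q_1^{-1}q_p}.$$
Then (\ref{eq:equiv}) holds by construction. Equation (\ref{eq:d}) follows by applying $(q_1)_*$ to the case of first index $1$.

\bigskip
\noindent
{\bf Applying Stokes' theorem.} Put $\alpha_0=\omega$, and for $1\le p\le n-k$ put
\begin{align*}
\alpha_p&=\sum df_{q_1}\wedge df_{q_2}\wedge\dots\wedge df_{q_p}\wedge\omega_{q_1,\dots,q_p},\\
\beta_p&=\sum f_{q_1}\,df_{q_2}\wedge\dots\wedge df_{q_p}\wedge\omega_{q_1,\dots,q_p},
\end{align*}
summing over $Q^p$. The sums are locally finite. They are $Q$-invariant by (\ref{eq:equiv}) and the identity $q_*f_r=f_{qr}$. So they define forms on $M$, of degrees $n$ and $n-1$. By (\ref{eq:d}),
$$d\beta_p=\alpha_p+(-1)^{p-1}\sum_{i=1}^p(-1)^{i-1}
\sum f_{q_1}\,df_{q_2}\wedge\dots\wedge df_{q_p}\wedge\omega_{q_1,\dots,\widehat{q_i},\dots,q_p}.$$
In the $i$th term, sum first over $q_i$. For $i\ge2$ the result is zero, since $\sum_q df_q=0$. For $i=1$ it is $\alpha_{p-1}$, since $\sum_q f_q=1$. Thus
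$$d\beta_p=\alpha_p+(-1)^{p-1}\alpha_{p-1}.$$
Stokes' theorem now gives
$$\int_M\alpha_{n-k}=\pm\int_M\alpha_0\ne0.$$
Hence some term of $\alpha_{n-k}$ is not identically zero, which proves the proposition.\qed

\section{Building the orbibundle (proof of Theorem \ref{theorem:main})}
\label{section:proof}

We use the following classical results.

\begin{theorem}[Myers--Steenrod \cite{MS}]
\label{theorem:ms}
The isometry group of a connected Riemannian manifold is a Lie group, and its action is smooth and proper.
\end{theorem}

\begin{theorem}[Cartan--Iwasawa--Malcev; see {\cite[XV.3]{Ho}}]
\label{theorem:cim}
In a connected Lie group $G$, every compact subgroup lies in a maximal compact subgroup. The maximal compact subgroups $K$ are connected and mutually conjugate, and $G/K$ is diffeomorphic to a Euclidean space.
\end{theorem}

\begin{theorem}[Slice Theorem; see \cite{Pa}, {\cite[Chapter 2]{DK}}]
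\label{theorem:slice}
Let a Lie group $G$ act properly and isometrically on a Riemannian manifold $X$. Then each orbit $Gx$ is a properly embedded submanifold. Let $G_x$ be the stabilizer of $x$, and let $\nu_x$ be the normal space to $Gx$ at $x$. For every small enough open ball $D$ about $0\in\nu_x$, the map
$$G\times_{G_x}D\to X,\qquad [g,v]\mapsto g\exp_x v,$$
is a diffeomorphism onto an open neighborhood of $Gx$. In particular, for $v\in D$ the stabilizer of $\exp_x v$ is $\{g\in G_x: gv=v\}$.
\end{theorem}

Let $M$ be a closed, aspherical Riemannian $n$-manifold. We fix this notation:

\medskip
\begin{tabular}{ll}
$X$ & the universal cover of $M$, with the lifted metric\\
$\Gamma$ & the deck group, a discrete subgroup of $\Isom(X)$\\
$G$ & the identity component of $\Isom(X)$, a normal subgroup\\
$K$ & a maximal compact subgroup of $G$, with $k=\dim G/K$\\
$\Gamma_0$ & the normal subgroup $\Gamma\cap G$ of $\Gamma$\\
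$N$ & the cover $X/\Gamma_0$ of $M$, with deck group $Q=\Gamma/\Gamma_0$
\end{tabular}

\medskip
The first two claims verify the hypotheses of Proposition \ref{prop:rank}.

\bigskip
\noindent
{\bf Claim I:} $H^j(N;\R)=0$ for all $j>k$.

\begin{proof}
The group $\Gamma_0$ is the fundamental group of the aspherical manifold $N$, so it is torsion-free \cite[VIII.2.5]{Br}. Being also discrete in $G$, it acts freely and properly discontinuously on $G/K\cong\R^k$. The quotient is an aspherical $k$-manifold with fundamental group $\Gamma_0$, and is therefore homotopy equivalent to $N$.
\end{proof}

\noindent
{\bf Claim II:} There is a smooth, locally finite partition of unity $\{f_q\}_{q\in Q}$ on $N$, with $f_q=f_1\circ q^{-1}$, whose members lift to $G$-invariant functions on $X$.

\begin{proof}
The group $Q$ permutes the $G$-orbits in $X$. For every compact $C\subset X$,
\begin{equation}
\label{eq:finite}
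\{q\in Q:\ q(GC)\cap GC\ne\emptyset\}\quad\text{is finite.}
\end{equation}
Indeed, if $q=\gamma\Gamma_0$ belongs to this set, then the component $\gamma G$ of $\Isom(X)$ meets $\{h: hC\cap C\neq\emptyset\}$. The latter set is compact by properness, so it meets only finitely many components. Distinct $q$ give distinct components, and (\ref{eq:finite}) follows.

As $M$ is compact, there is a smooth, compactly supported function $u\ge0$ on $X$ that is positive somewhere on every $\Gamma$-orbit. Using left Haar measure, put
$$\bar u(x)=\int_G u(g^{-1}x)\,dg.$$
This function is $G$-invariant, and it is finite and smooth by properness. It is positive wherever $u$ is, and it vanishes outside $G\cdot\operatorname{supp}u$.

For $q=\gamma\Gamma_0$ let $u_q=\bar u\circ\gamma^{-1}$. This is independent of the choice of $\gamma$, and is $G$-invariant because $G$ is normal. The family $\{u_q\}$ is locally finite by (\ref{eq:finite}), and its sum is positive and $\Gamma$-invariant. The functions $f_q=u_q/\sum_{r\in Q}u_r$ descend to the required partition of unity on $N$.
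\end{proof}

\noindent
{\bf Claim III:} There is a nonempty open set $U\subset X$ such that $G_x$ is a maximal compact subgroup of $G$ for every $x\in U$.

\begin{proof}
The claim concerns only $X$, so in proving it we may pass to a double cover and assume that $M$ is oriented. If $k\ge n$, let $U=X$. If $k<n$, then Claims I and II and Proposition \ref{prop:rank} give $n-k$ smooth $G$-invariant functions on $X$ whose differentials are independent on a nonempty open set $U$. These differentials vanish on the tangent spaces to the orbits. In either case,
$$\dim G/G_x=\dim Gx\le k\qquad\text{for } x\in U.$$
By Theorem \ref{theorem:cim}, the compact group $G_x$ lies in a maximal compact subgroup, which is connected and has codimension $k$. So $G_x$ equals that subgroup.
\end{proof}

\noindent
{\bf Claim IV:} For every $x\in X$, the group $G_x$ is maximal compact in $G$ and acts trivially on $\nu_x$.

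\begin{proof}
First let $x\in U$, and choose $D$ as in the Slice Theorem with $\exp_x D\subset U$. For $v\in D$, the stabilizer of $\exp_x v$ is maximal compact and is contained in $G_x$, so it equals $G_x$. Thus $G_x$ fixes every $v\in D$. By linearity it fixes all of $\nu_x$, and hence it fixes $\exp_x\nu_x$ pointwise.

Now let $z\in X$ be arbitrary. Since $X$ is complete and $Gx$ is closed, there is a shortest geodesic from $Gx$ to $z$. It leaves $Gx$ orthogonally at some point $gx$, so $g^{-1}z\in\exp_x\nu_x$. The compact group $G_z$ therefore contains the maximal compact subgroup $gG_xg^{-1}$, and so equals it. We may thus take $U=X$, and the first paragraph then applies at every point.
\end{proof}

\noindent
{\bf Completing the proof.} Assume that $\Isom(X)$ is not discrete, so that $G\neq1$. If $k$ were $0$, then Claim IV would give $G_x=G$ for all $x$, forcing $G=1$. Hence $k>0$. It remains to check the definitions.

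\medskip
\noindent
\emph{The base.} Let $\pi:X\to Y=X/G$ be the orbit map. The space $Y$ is Hausdorff by properness. By Claim IV, each neighborhood in the Slice Theorem is a product $G/G_x\times D$. So $Y$ is a smooth manifold with the balls $D$ as charts, and $\pi$ is a smooth fiber bundle. Since $G$ acts isometrically and is transitive on each fiber, there is a unique metric on $Y$ making $\pi$ a Riemannian submersion.

The group $\Gamma$ normalizes $G$, so it acts isometrically on $Y$ through $Q$. By (\ref{eq:finite}), the action of $Q$ is properly discontinuous. Thus $B=Y/\Gamma$ is a good Riemannian orbifold, and $\pi$ induces a map $M\to B$.

\medskip
\noindent
\emph{The fibers.} Let $y\in Y$, let $\Gamma_y$ be its stabilizer in $\Gamma$, and write $O=\pi^{-1}(y)=Gx$. The set $\Gamma y$ is closed and discrete in $Y$. So the fiber of $M\to B$ over the image of $y$ is a compact submanifold of $M$, namely $O/\Gamma_y$. It is covered by $O=G/G_x\cong\R^k$, whose induced metric is $G$-invariant, and $G_x$ is maximal compact. The fiber is therefore a closed, aspherical, locally homogeneous manifold of dimension $k>0$.

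\medskip
\noindent
\emph{The local model.} Let $\Lambda\supset\Gamma_0$ be the kernel of the action of $\Gamma$ on $Y$. The finite group $A=\Gamma_y/\Lambda$ acts on the manifold $F=O/\Lambda$, and acts orthogonally on $T_yY$. Let $V$ be a small open ball about $0\in T_yY$; it is equivariantly diffeomorphic to the representation $T_yY$. For $v\in V$ and $z\in O$, let $v_z\in\nu_z$ be the normal vector projecting to $v$, and put
$$\psi:V\times O\to X,\qquad \psi(v,z)=\exp_z v_z.$$
This formula shows that $\psi$ is $\Gamma_y$-equivariant. Since $\psi(v,gx)=g\exp_x v_x$, it is also the map of the Slice Theorem. So $\psi$ is a diffeomorphism onto $\pi^{-1}(W)$ for a neighborhood $W\cong V$ of $y$, and it carries the projection $V\times O\to V$ to $\pi$.

Shrink $V$ so that $\gamma W\cap W=\emptyset$ for all $\gamma\in\Gamma\setminus\Gamma_y$. Over $W/A$, the map $M\to B$ is then
$$(V\times O)/\Gamma_y=V\times_A F\longrightarrow V/A.$$
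The metrics of $M$ and $Y$ pull back to $A$-invariant metrics on $V\times F$ and $V$. The projection $V\times F\to V$ is a Riemannian submersion because $\pi$ is one.

Finally, $\Lambda$ acts trivially on $V$, so $\psi$ identifies $\pi^{-1}(y')/\Lambda$ with $F$ for every $y'\in W$. As $Y$ is connected, the diffeomorphism type of $F$ does not depend on $y$. Thus $M\to B$ is a Riemannian orbibundle, and Theorem \ref{theorem:main} is proved.\qed

\section{Consequences of the proof}
\label{section:further}

\noindent
{\bf The intermediate results of Farb and Weinberger.} The applications in \cite{FW} draw on the steps of the original proof as well as on the theorem. The fourth step is Claim IV above, and the other three now follow quickly.
\begin{enumerate}
\item The group $\Gamma_0$ has finite index in $\Gamma_y$, so it acts cocompactly on $O=G/G_x$. As $G_x$ is compact, $\Gamma_0$ is cocompact in $G$.
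\item A compact normal subgroup of $G$ lies in every maximal compact subgroup. By Claim IV it fixes $X$ pointwise, so it is trivial.
\item The bundle $X\to X/G$ has contractible total space and contractible fiber. By the long exact sequence of homotopy groups, the manifold $X/G$ is contractible.
\end{enumerate}

\noindent
{\bf Acyclic universal covers.} In \S\ref{section:proof}, asphericity was used only in Claim I. That claim remains true if $X$ merely has the real cohomology of a point. Indeed, when a discrete group acts smoothly and properly on such a manifold, the quotient has the real cohomology of the group (see \cite[VII.7]{Br}). Applying this to the actions of $\Gamma_0$ on $X$ and on $G/K$ shows that $N$ has the real cohomology of a $k$-dimensional orbifold. So Theorem \ref{theorem:main} holds for every closed Riemannian manifold whose universal cover is acyclic over $\R$.

\end{document}
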